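\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assu}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\jz}[1]{\langle #1\rangle}
\newcommand{\ent}[2]{\mathcal H\big(#1\,\big|\,#2\big)}

\title{Sharp uniform in time propagation of chaos\\ for mean field kinetic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ kinetic Langevin particles in mean field interaction, with Lipschitz forces and sub-Gaussian initial data. The law of $k$ of them is shown to stay, for all times, within relative entropy and squared Wasserstein distance $O(k^2/N^2)$ of its limit if and only if the solution of the Vlasov-Fokker-Planck equation converges to a non-degenerate equilibrium which is the only minimiser of the free energy. This rate is optimal. No convexity is required, and no restriction is put on the size of the interaction, the friction or the temperature.
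\end{abstract}

\section{Settings and main results}

Given $\gamma,\sigma>0$ and potentials $V,W$ on $\R^d$, consider the particles $Z_i=(X_i,Y_i)$, $1\le i\le N$, governed by
\begin{equation}\label{EqPart}
\dd X_i=Y_i\dd t,\qquad \dd Y_i=-\Big(\gamma Y_i+\na V(X_i)+\frac1N\sum_{j=1}^N\na W(X_i-X_j)\Big)\dd t+\sigma\dd B_i,
\end{equation}
where the $B_i$'s are independent Brownian motions and the $Z_i(0)$'s are i.i.d.\ with law $m_0$. We write $m_t^{(N)}$ for the law of the system and $m_t^{(k,N)}$ for that of $(Z_1,\dots,Z_k)$. For large $N$ the latter is expected to be close to $m_t^{\otimes k}$, where
\begin{equation}\label{EqVFP}
\partial_tm_t+y\cdot\na_xm_t=\na_y\cdot\Big(\frac{\sigma^2}2\na_ym_t+(\gamma y+\na V+\na W*m_t)m_t\Big).
\end{equation}
Here $z=(x,y)$ and $W*m(x)=\int W(x-x')m(\dd z')$. We ask when, and at which rate, this holds uniformly in time.

For a strongly convex $V$ and an interaction of any size which is not too concave, Monmarch\'e \cite[Theorem 3]{M} proved that $\sup_t\W_2(m_t^{(1,N)},m_t)\le KN^{-\alpha}$ for a very small $\alpha>0$, and suggested that $\alpha=\frac12$ might be true. His method was extended to non-convex potentials in \cite{GM}. Couplings give $\alpha=\frac12$ for small interactions \cite{BGM,GLM,Schuh}. The entropy methods of \cite{CLRW,GWX} give, under convexity or smallness conditions, bounds on $\W_2^2$ of order $k(e^{-ct}+1/N)$. For small interactions, optimal estimates in weak norms are found in \cite{BD}.

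On bounded time intervals, Lacker \cite{L} discovered that the relative entropy of $k$ particles is in fact of order $k^2/N^2$. For overdamped particles this has been made uniform in time in \cite{LL,MRW,AL}, always under a smallness condition. Its removal is stated as an open question in \cite{AL}, even for convex potentials. Beyond small interactions, the rate $k^2/N^2$ is known for Gibbs measures \cite{RW}, and estimates on the whole system \cite{Wang} or on weak errors \cite{DT} are known for overdamped dynamics. In the present work we determine exactly when the rate $k^2/N^2$ holds uniformly in time for \eqref{EqPart}, in the following class.

\begin{assu}\label{Hypo}
The potentials are smooth, their derivatives of order at least two are bounded, and $W$ is even. There are $c_1>c_2\ge0$ and $K_0$ such that
\[x\cdot\na V(x)\ge c_1|x|^2-K_0,\qquad x\cdot\na W(x)\ge-c_2|x|^2-K_0.\]
The initial law has a Gaussian moment: $\int e^{\kappa|z|^2}\dd m_0<\infty$ for some $\kappa>0$.
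\end{assu}

Set $\beta=2\gamma/\sigma^2$. The invariant law of \eqref{EqPart} is $m_\infty^{(N)}\propto e^{-\beta(U_N(\mathbf x)+|\mathbf y|^2/2)}$, with $U_N=\sum_iV(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j)$. An \emph{equilibrium} of \eqref{EqVFP} is a law $m$ with a finite second moment such that $m\propto e^{-\beta(V+W*m+|y|^2/2)}$. On laws with a finite second moment, the free energy is
\[\F(\rho)=\int\rho\ln\rho+\beta\int\Big(V+\frac12W*\rho+\frac{|y|^2}2\Big)\dd\rho .\]
For signed measures of zero mass, let $\B(\nu,\nu')=-\beta\iint W(x-x')\nu(\dd z)\nu'(\dd z')$. If $m$ is an equilibrium and $\mathcal H$ denotes the relative entropy, then
\begin{equation}\label{EqF}
\F(\rho)-\F(m)=\ent\rho m-\tfrac12\B(\rho-m,\rho-m).
\end{equation}
We call $m$ \emph{non-degenerate} if the Hessian $q(g)=\int g^2\dd m-\B(gm,gm)$ is positive for all non-zero $g$ in $L^2_0(m)$, the space of centred square integrable functions.

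\begin{thm}\label{Thm}
Under Assumption \ref{Hypo}, the following are equivalent.
\begin{enumerate}[(a)]
\item As $t\to\infty$, $m_t$ converges weakly to a non-degenerate equilibrium $m_\infty$ which is the only minimiser of $\F$.
\item There is $K$ such that, for all $t\ge0$ and $1\le k\le N$,
\[\ent{m_t^{(k,N)}}{m_t^{\otimes k}}+\W_2^2\big(m_t^{(k,N)},m_t^{\otimes k}\big)\le K\frac{k^2}{N^2}.\]
\item $\sup_{t,N}\ent{m_t^{(N)}}{m_t^{\otimes N}}<\infty$.
\item $\sup_{t,N\ge2}N^2\,\ent{m_t^{(2,N)}}{m_t^{\otimes2}}<\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor}
Let $V,W$ satisfy Assumption \ref{Hypo}. Then (b) holds for every $m_0$ with a Gaussian moment if and only if \eqref{EqVFP} has only one equilibrium and this equilibrium is non-degenerate. This is the case whenever the measures $m_\infty^{(N)}$ satisfy a log-Sobolev inequality with a constant independent of $N$.
\end{cor}

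The potentials of \cite{M} ($\na^2V\ge c_1>0$ and $\na^2W\ge-c_2$ with $c_2<c_1/2$) satisfy Assumption \ref{Hypo} and such an inequality \cite[Lemma 6]{M}. For them we thus get
\[\sup_{t\ge0}\Big(\W_2\big(m_t^{(1,N)},m_t\big)+\big\|m_t^{(1,N)}-m_t\big\|_1\Big)\le\frac KN,\]
that is $\alpha=1$. By \eqref{EqF}, the corollary also applies to any $V$ as in Assumption \ref{Hypo}, at any temperature, when $W$ is of positive type. Condition (a) itself allows other, metastable, equilibria, in which case no uniform log-Sobolev inequality holds (see \cite{DGPS,M26} on this inequality).

There are two limitations. First, our constants are not explicit. Second, while \cite{M} asks for a density in $L\log L$ with a second moment, we need no density but a Gaussian moment, as is usual for sharp estimates \cite{LL,AL}. We show at the end of the paper that the rate in (b) is optimal, and that (b) is false under a mere second moment condition. We do not know the minimal tail condition.

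The proof does not iterate the BBGKY hierarchy, which is where smallness enters in \cite{LL}. We first obtain an estimate on the whole system, which is (c) together with Gaussian concentration. It implies that $k$ particles share a mutual information $O(k/N)$ with one half of the system, and this is what yields (b).

Section \ref{SecLin} collects preliminary estimates. Sections \ref{SecVFP}, \ref{SecPart} and \ref{SecChaos}, in which (a) is assumed throughout, prove that (a) implies (b). Clearly (b) implies (c) and (d). The remaining implications and Corollary \ref{Cor} are proven in Section \ref{SecNec}.

\medskip
\textbf{Notation:} $K$ and $c$ are positive constants, independent of $t,k,N$, whose values may change. The time $t_0$ is of the same kind, and is increased finitely many times. We set $\jz z=1+|z|$ and $\|\nu\|=\int\jz z\dd|\nu|$. For measures of zero mass, $W(x-x')$ can be replaced in $\B$ by $W(x-x')-W(x)-W(x')+W(0)=O(|x||x'|)$. Hence
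\[|\B(\nu,\nu')|\le K\|\nu\|\|\nu'\|,\qquad \|\na W*\nu\|_\infty+\|\na^2W*\nu\|_\infty\le K\|\nu\|.\]

\section{Independent particles and linear diffusions}\label{SecLin}

We often use the entropy inequality $\nu(\varphi)\le\ent\nu\pi+\ln\pi(e^\varphi)$, and its consequence \cite{BV}
\begin{equation}\label{EqPinsker}
\pi(e^{c\varphi^2})\le K\quad\Longrightarrow\quad|\nu(\varphi)-\pi(\varphi)|^2\le K'\,\ent\nu\pi,
\end{equation}
where $K'$ depends only on $c,K$. The empirical measure of the configuration under consideration is denoted by $\mu=\frac1N\sum_i\delta_{z_i}$. The first point below is a variant for unbounded kernels of an estimate of Jabin and Wang \cite{JW}.

\begin{lem}\label{LemIID}
Let $Z_1,\dots,Z_N$ be i.i.d.\ with a law $m$ such that $m(e^{c|z|^2})\le K$. There are $c',K'>0$, depending only on $c,K$, such that:
\begin{enumerate}[(i)]
\item if $|\varphi(z,z')|\le\jz z\jz{z'}$, then $\E\exp\big(c'N|(\mu-m)^{\otimes2}(\varphi)|\big)\le K'$;
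\item if $|\varphi(z,z')|\le\jz{z'}$, then $\E\exp\big(c'N|(\mu-m)(\varphi(Z_1,\cdot))|^2\big)\le K'$, and the same holds with a fixed $z$ in place of $Z_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (ii) is the Hoeffding inequality for sub-Gaussian variables, applied conditionally on $Z_1$. For (i), centre $\varphi$ in each variable. Then $|\varphi(z,z')|\le a(z)a(z')$ with $a=\jz\cdot+m(\jz\cdot)$, and $N(\mu-m)^{\otimes2}(\varphi)=S/N$ with $S=\sum_{i,j}\varphi(Z_i,Z_j)$. Expand $\E S^n$ for an even $n$. A term vanishes if some index occurs exactly once. Otherwise it is at most $\prod_im(a^{n_i})$, where $n_i$ is the number of occurrences of $i$. So, for all $s>0$,
\[\E S^n\le(2n)!\,s^{-2n}\big(m(e^{sa}-sa)\big)^N\le(2n)^{2n}s^{-2n}e^{KNs^2}.\]
Taking $s^2=n/N$ gives $\E(S/N)^n\le(Kn)^n$.
\end{proof}

Call a potential $U$ \emph{admissible} if it is smooth, has bounded derivatives of order at least two, and satisfies $x\cdot\na U\ge c|x|^2-K$. By Assumption \ref{Hypo}, $V+W*\rho$ is admissible when $\rho$ has a finite second moment. So is $U_N$, and $U_N\ge c|\mathbf x|^2-KN$, because $\frac1{2N}\sum_{i,j}|x_i-x_j|^2\le|\mathbf x|^2$. For an admissible $U$ and a force $f_t(x)$ which is bounded and Lipschitz in $x$, uniformly in $t$, consider
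\begin{equation}\label{EqLang}
\dd X=Y\dd t,\qquad\dd Y=\big(f_t(X)-\na U(X)-\gamma Y\big)\dd t+\sigma\dd B.
\end{equation}
Let $\mathcal E=U+|y|^2/2$ and $\pi\propto e^{-\beta\mathcal E}$. When $f=0$, we write $L$ for the generator, $P_t$ for the semigroup, and $k_t(z,z')\pi(\dd z')$ for the transition kernel. The adjoint $L^*$ of $L$ in $L^2(\pi)$ generates
\begin{equation}\label{EqAdj}
\dd\tilde X=-\tilde Y\dd t,\qquad\dd\tilde Y=(\na U(\tilde X)-\gamma\tilde Y)\dd t+\sigma\dd B,
\end{equation}
which is the same process up to the sign of the velocity. Adjoints with respect to the Lebesgue measure are marked by $\dagger$.

We shall twice use the following standard shift (see \cite{GW}). Let $\zeta=(\zeta_x,\zeta_y)$ be a smooth path on $[0,t]$ with $\zeta_x'=\zeta_y$, $\zeta(0)=v$ and $\zeta(t)=0$. If $Z$ solves \eqref{EqLang}, then so does $Z+\delta\zeta$ with $B$ replaced by $B+\delta\int\alpha$, for an adapted $\alpha$ such that $|\alpha|\le K(|\zeta|+|\zeta'|)$. By the Girsanov theorem, for a functional $G$ of the path,
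\begin{equation}\label{EqShift}
\E_{z+\delta v}G(Z)=\E_z\Big[G(Z+\delta\zeta)\,e^{-\delta\int\alpha\cdot\dd B-\frac{\delta^2}2\int|\alpha|^2}\Big].
\end{equation}

\begin{lem}\label{LemLang}
The process \eqref{EqLang} has the following properties.
\begin{enumerate}[(i)]
\item For $0<\lambda\le c$, $\E_ze^{\lambda|Z_t|^2}\le e^{K\lambda(1+e^{-ct}|z|^2)}$. Moreover $\E_ze^{3\beta\mathcal E(Z_t)/4}\le Ke^{Ke^{-ct}|z|^2}$.
\item Its transition density over a unit time lies between $K^{-1}e^{-K(|z|^2+|z'|^2)}$ and $K$.
\item If $f=0$ and $|\varphi|\le\jz\cdot$, then
\[|P_t\varphi(z)-\pi(\varphi)|\le Ke^{-ct}\jz z,\qquad|\na_yP_t\varphi(z)|\le Kt^{-1/2}e^{-ct}\jz z.\]
\item If $f=0$ and $t\ge1$, then $|\ln k_t(z,z')|\le Ke^{-ct}(\jz z^2+\jz{z'}^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Psi=\mathcal E+\varepsilon x\cdot y+K$. For a small $\varepsilon$ and a large $K$, $\Psi$ is comparable to $\jz z^2$ and $\frac34\mathcal E\le\frac78\Psi$. For $\lambda\le\frac78\beta$ we have $\lambda\sigma^2/2\le\frac78\gamma$, so that
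\begin{align*}
(L+f\cdot\na_y)\Psi+\frac{\lambda\sigma^2}2|\na_y\Psi|^2&\le-\Big(\frac\gamma8-\varepsilon\Big)|y|^2+K\varepsilon|x||y|-(c\varepsilon-K\varepsilon^2)|x|^2+K\jz z\\
&\le-c'\Psi+K.
\end{align*}
With $\lambda_s=\lambda e^{-c'(t-s)}$, the process $\exp(\lambda_s\Psi(Z_s)-K\int_0^s\lambda_\tau\dd\tau)$ is thus a supermartingale on $[0,t]$, which gives both bounds.

(ii) This is a particular case of the two-sided Gaussian bounds of \cite[Theorem 1.1]{DM}.

(iii) The first bound is the Harris theorem \cite{HM}, with the Lyapunov function $\sqrt\Psi$ and the minorization (ii). For $t\le1$, \eqref{EqShift} with $\zeta_x(s)=s(1-s/t)^2v_y$ gives $|\na_yP_t\varphi|^2\le Kt^{-1}P_t(\varphi^2)$. For $t\ge1$, apply this at time $1$ to $P_{t-1}\varphi-\pi(\varphi)$.

(iv) By (ii), $k_1(z,z')\le Ke^{\beta\mathcal E(z')}$. By duality the same holds with $\mathcal E(z)$, hence $k_1\le Ke^{\beta(\mathcal E(z)+\mathcal E(z'))/2}$. Also $\ln k_1\ge-K(\jz z^2+\jz{z'}^2)$. Let $\Pi$ be the law of $(Z_t,\tilde Z_t)$, for independent processes started from $z$ and $z'$. Then $k_{2t+1}(z,z')=\Pi(k_1)$, while $\pi^{\otimes2}(k_1)=1$. Put $\eta=e^{-ct}(\jz z^2+\jz{z'}^2)$ for a small $c$. Point (i) and the Jensen inequality give $|\ln k_{2t+1}|\le K(1+\eta)$ and $\Pi(k_1^{3/2})\le Ke^{K\eta}$. By the H\"older inequality and (iii),
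\[|k_{2t+1}-1|\le K\|\Pi-\pi^{\otimes2}\|_1^{1/3}e^{K\eta}\le K\eta e^{K\eta}.\]
Use the last bound when $\eta$ is small, and the first one otherwise.
\end{proof}

If $\partial_t\nu_t=L^\dagger\nu_t+\na_y\cdot r_t$ for some vector measures $r_t$, the Duhamel formula reads
\begin{equation}\label{EqDuh}
\nu_t(\varphi)=\nu_s(P_{t-s}\varphi)-\int_s^tr_\tau(\na_yP_{t-\tau}\varphi)\dd\tau.
\end{equation}

\begin{lem}\label{LemMom}
Under Assumption \ref{Hypo}, $\sup_tm_t(e^{c|z|^2})\le K$, and $K^{-1}e^{-K|z|^2}\le m_t\le K$ for $t\ge1$. If $m_t$ converges weakly, its limit $m_\infty$ is an equilibrium and $\|m_t-m_\infty\|\to0$.
\end{lem}

\begin{proof}
Let $(X,Y)$, $(X',Y')$ be independent with law $m_t$, and
\[\Lambda=\E\big[V(X)+\tfrac12W(X-X')+\tfrac12|Y|^2+\varepsilon X\cdot Y\big].\]
For a small $\varepsilon$ we have $\Lambda\ge c\,m_t(|z|^2)-K$, and $\partial_t\Lambda$ equals
\[\tfrac{\sigma^2d}2-\E\big[(\gamma-\varepsilon)|Y|^2+\varepsilon\gamma X\cdot Y+\varepsilon X\cdot\na V(X)+\tfrac\varepsilon2(X-X')\cdot\na W(X-X')\big]\le-c\Lambda+K.\]
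The second moment is therefore bounded. So $m_t$ is the law of \eqref{EqLang} with $U=V+W$ and the bounded force $f_t=\na W-\na W*m_t$, and Lemma \ref{LemLang}(i)--(ii) applies. If $m_t\to m_\infty$, take instead $U=V+W*m_\infty$ and $f_t=-\na W*(m_t-m_\infty)$. Then $\|f_t\|_\infty\le K\W_1(m_t,m_\infty)\to0$, so $\|m_t-\pi\|\to0$ by \eqref{EqDuh} and Lemma \ref{LemLang}(iii).
\end{proof}

As $m_t$ has moments of all orders, $W*m_t(x)$ is smooth in $(t,x)$. By hypoellipticity, $m_t(z)$ is smooth in $(t,z)$ for $t>0$.

\section{The Vlasov-Fokker-Planck equation}\label{SecVFP}

We now assume (a), and use the notation above with $U=V+W*m_\infty$, $\pi=m_\infty$ and $f_t=-\na W*(m_t-m_\infty)$. We start with the linearized equation.

\begin{lem}\label{LemLin}
Let $\nu_t$ be measures of zero mass which solve
\[\partial_t\nu_t=L^\dagger\nu_t+\na_y\cdot(m_\infty\na W*\nu_t+r_t),\]
with $\|\nu_t\|$ and $\|r_t\|$ locally bounded. Then, for $s\le t$,
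\[\|\nu_t\|\le Ke^{-c(t-s)}\|\nu_s\|+K\int_s^t\frac{e^{-c(t-\tau)}}{\sqrt{t-\tau}}\|r_\tau\|\dd\tau.\]
\end{lem}

\begin{proof}
Write $\na_y\cdot(m_\infty\na W*\nu)=(J\nu)m_\infty$, with $J\nu=-\beta y\cdot\na W*\nu$. Then $J\nu\in L^2_0(m_\infty)$, with norm at most $K\|\nu\|$. The operator $g\mapsto J(gm_\infty)$, still called $J$, is Hilbert-Schmidt on $L^2_0(m_\infty)$. By Lemma \ref{LemLang}(iv), so is $P_t^*$ for large $t$. The semigroup $S_t$ generated by $L^*+J$ satisfies $S_t=P_t^*+\int_0^tS_{t-\tau}JP_\tau^*\dd\tau$, so it is compact for large $t$. It therefore decays exponentially, unless $L^*+J$ has an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda\ge0$ \cite[Chapter V]{EN}.

Suppose that $g\ne0$ is an eigenfunction for such a $\lambda$, and set $w=g+\beta W*(gm_\infty)$. Then $L^*w=\lambda g$, and in $L^2(m_\infty)$ we have $(g,w)=q(\mathrm{Re}\,g)+q(\mathrm{Im}\,g)>0$. Since test functions are a core for $L^*$ \cite[Section 5.2]{HN},
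\[0\le\mathrm{Re}\,\lambda\,(g,w)=\mathrm{Re}\,(L^*w,w)=-\frac{\sigma^2}2\int|\na_yw|^2\dd m_\infty.\]
So $w$, and then $g$, depend only on $x$. The equation becomes $-y\cdot\na_xw=\lambda g(x)$, which forces $w$ to be constant. Hence $(g,w)=0$, a contradiction.

Let $n_t$ be the measure defined by the right-hand side of \eqref{EqDuh}. By Lemma \ref{LemLang}(iii), it satisfies the claimed bound. We have $\nu_t=n_t+g_tm_\infty$ with $g_t=\int_s^tP^*_{t-\tau}(Jn_\tau+Jg_\tau)\dd\tau$, that is $g_t=\int_s^tS_{t-\tau}Jn_\tau\dd\tau$. Thus $\|g_tm_\infty\|\le K\int_s^te^{-c(t-\tau)}\|n_\tau\|\dd\tau$, and the bound follows with a smaller $c$.
\end{proof}

\begin{prop}\label{PropPoint}
For all $t$, $\|m_t-m_\infty\|\le Ke^{-ct}$. For $t\ge t_0$, $h_t=m_t/m_\infty$ satisfies
\[|\ln h_t(z)|\le Ke^{-ct}\jz z^2,\qquad|\na\ln h_t(z)|\le Ke^{-ct}\jz z.\]
\end{prop}

\begin{proof}
Lemma \ref{LemLin} applies to $\nu_t=m_t-m_\infty$ with $r_t=\nu_t\na W*\nu_t$. Here $\|r_t\|\le K\|\nu_t\|^2$ and $\|\nu_t\|\to0$. For $s$ large, the integral term can thus be absorbed in $\sup_{s\le t\le T}e^{c(t-s)/2}\|\nu_t\|$, for every $T$. This gives the first claim, and hence $\|f_t\|_\infty+\|\na f_t\|_\infty\le Ke^{-c_0t}$ for some $c_0>0$.

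For $1\le s<t$, with $\tilde Z$ solving \eqref{EqAdj} and $\tilde f_\tau=f_{t-\tau}(\tilde X_\tau)$, we have
\begin{equation}\label{EqFK}
h_t(z)=\E_z\big[h_s(\tilde Z_{t-s})e^A\big],\qquad A=\int_0^{t-s}\Big(-\frac{\tilde f\cdot\dd B}\sigma-\frac{|\tilde f|^2}{2\sigma^2}\dd\tau+\beta\tilde f\cdot\tilde Y\dd\tau\Big).
\end{equation}
To see this, write the Girsanov density of \eqref{EqLang} with respect to the stationary process without force, and reverse time. The only stochastic integral is $\int f_\tau(X_\tau)\cdot\dd Y_\tau$. Its integrand has finite variation, so it merely changes sign.

\emph{Bound on $\ln h_t$.} Take $s=t/2$ large, and let $I(z)=\E_zh_s(\tilde Z_s)=\int k_s(z',z)m_s(\dd z')$. Lemmas \ref{LemLang}(iv) and \ref{LemMom} and the Jensen inequality give $|\ln I(z)|\le Ke^{-cs}\jz z^2$. Since $h_s\le Ke^{K|z|^2}$, the same lemmas show that $\Lambda=h_s(\tilde Z_s)/I(z)$ satisfies $\E_z\Lambda^p\le e^{K\jz z^2}$ for some $p>1$. Let $p'$ be the conjugate exponent and $\lambda=e^{c_0s}$. Then
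\[\lambda\int_s^\infty\|f_\tau\|_\infty\dd\tau+\lambda^2\int_s^\infty\|f_\tau\|_\infty^2\dd\tau\le K.\]
So Lemma \ref{LemLang}(i), with the Jensen inequality in time, yields $\E_ze^{p'\lambda|A|}\le e^{K\jz z^2}$. As $\E_z\Lambda=1$, we conclude from
\[|\ln(h_t/I)|=\big|\ln\E_z[\Lambda e^A]\big|\le\lambda^{-1}\ln\E_z\big[\Lambda e^{\lambda|A|}\big]\le K\lambda^{-1}\jz z^2.\]

\emph{Bound on the gradient.} Take $s=t-1$, and absorb the first two terms of $A$ by adding the drift $-\tilde f$ to $\tilde Y$. Then $h_t(z)=\E_ze^\Gamma$, with $\Gamma=\ln h_{t-1}(\tilde Z_1)+\beta\int_0^1\tilde f\cdot\tilde Y\dd\tau$. Let $\eta=e^{-ct}$ and $S=\sup_{\tau\le1}\jz{\tilde Z_\tau}\le K(\jz z+\sup_{\tau\le1}|B_\tau|)$, so that $|\Gamma|\le K\eta S^2$. Write $\hat\E$ for the expectation tilted by $e^\Gamma/\E_ze^\Gamma$. For large $t$, the relative entropy of this tilt is at most $\ln\E_ze^{2\Gamma}-2\E_z\Gamma\le K\eta\jz z^2$.

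Apply \eqref{EqShift} to $\tilde Z$ on $[0,1]$, with $|v|=1$, $0<\delta\le1$ and $|\alpha|\le K$. The shift does not move $\tilde Z_1$, so it changes $\Gamma$ by at most $K\delta\eta S$. By the Jensen inequality,
\[\ln h_t(z+\delta v)-\ln h_t(z)\ge-K\delta\eta\,\hat\E S-\delta\,\hat\E\int_0^1\alpha\cdot\dd B-K\delta^2.\]
By \eqref{EqPinsker}, $\hat\E S\le K\jz z$ and $|\hat\E\int\alpha\cdot\dd B|\le K\sqrt\eta\jz z$. It remains to let $\delta\to0$.
\end{proof}

We draw two consequences. The first follows the Lyapunov method of \cite{CGW}.

\begin{lem}\label{LemLSI}
For $t\ge t_0$, $m_t$ satisfies a log-Sobolev inequality with a constant independent of $t$.
\end{lem}

\begin{proof}
By Proposition \ref{PropPoint}, $\psi=-\ln m_t$ satisfies $|\psi|\le K\jz z^2$, $|\na\psi|\le K\jz z$ and $z\cdot\na\psi\ge c|z|^2-K$. Integrating by parts in $m_t(g^2z\cdot\na\psi)$, we get for a large fixed $R$
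\[m_t(\jz z^2g^2)\le Km_t(|\na g|^2)+Km_t(g^21_{|z|\le R}).\]
With the Poincar\'e inequality on this ball, it follows that $m_t(\jz z^2g^2)\le Km_t(|\na g|^2)$ when $m_t(g)=0$. Next, apply the log-Sobolev inequality of the standard Gaussian density $G$ to $g\sqrt{m_t/G}$. This gives $\mathrm{Ent}_{m_t}(g^2)\le Km_t(|\na g|^2+\jz z^2g^2)$. We conclude by the Rothaus inequality $\mathrm{Ent}_{m_t}(g^2)\le\mathrm{Ent}_{m_t}((g-m_t(g))^2)+2\mathrm{Var}_{m_t}(g)$.
\end{proof}

Let $P_{s,t}$ be the transition operators of \eqref{EqLang} with our choice of $U$ and $f$, so that $m_sP_{s,t}=m_t$.

\begin{lem}\label{LemHyper}
There is $T>0$ such that, for all $s\ge t_0$ and $k\ge1$, $P_{s,s+T}^{\otimes k}$ is a contraction from $L^2(m_{s+T}^{\otimes k})$ to $L^4(m_s^{\otimes k})$.
\end{lem}

\begin{proof}
By the Minkowski inequality it suffices to treat $k=1$. Write $P=P_{s,s+T}$, and $\|\cdot\|_p$ for the norm of $L^p(m_\infty)$. Let $g\in L^2_0(m_{s+T})$ have norm $n$. By the H\"older inequality, $\|g\|_{3/2}\le n\,m_\infty(h_{s+T}^{-3})^{1/6}\le Kn$. The Girsanov density $\mathcal D$ of the force on $[s,s+T]$ satisfies $\E_z|\mathcal D-1|^6\le Ke^{-6c_0s}$. Hence
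\begin{align*}
|Pg(z)-m_\infty(g)|&\le Ke^{-c_0s}\big(P_T|g|^{6/5}(z)\big)^{5/6}+|P_Tg(z)-m_\infty(g)|\\
&\le Kn\Big(e^{-c_0s}\|k_T(z,\cdot)\|_5^{5/6}+\|k_T(z,\cdot)-1\|_3\Big).
\end{align*}
By Lemmas \ref{LemLang}(iv) and \ref{LemMom}, the norm of the last line in $L^4(m_s)$ is at most $n/4$ if $T$ and $s$ are large. As $m_s(Pg)=0$, we get $\|Pg\|_{L^4(m_s)}\le n/2$. Following Glimm's classical argument, for $a\in\R$,
\[m_s\big((a+Pg)^4\big)\le a^4+8a^2(n/2)^2+3(n/2)^4\le(a^2+n^2)^2.\qedhere\]
\end{proof}

\section{The particle system}\label{SecPart}

Set $Q_t=m_t^{\otimes N}$, $D_t(x)=\na W*(\mu-m_t)(x)$ and $\Phi_t=\frac N2\B(\mu-m_t,\mu-m_t)$. By Lemma \ref{LemIID} and the Jensen and entropy inequalities, every law $\nu$ on $\R^{2dN}$ satisfies
\begin{equation}\label{EqJW}
\nu\Big(\sum_i|D_t(x_i)|^2\Big)+\nu(|\Phi_t|)\le K\big(1+\ent\nu{Q_t}\big).
\end{equation}
We shall compare $m_t^{(N)}$ with the modulated Gibbs measure $G_t=e^{\Phi_t}Q_t$. This is the modulated free energy method of \cite{BJW}, in the form given in \cite{RS}; for kinetic equations, see \cite{FW}. As in \cite{CRS}, uniformity in time will come from an error term which is integrable in time.

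The first task is to show that $\mathcal H(\cdot|G_t)$ controls $\mathcal H(\cdot|Q_t)$ up to an additive constant. The approximation of $\mu$ by conditional laws in Step 3 is borrowed from \cite{Wang}.

\begin{lem}\label{LemZ}
There is $p>1$ such that $Q_t(e^{p\Phi_t})\le K$ for all $t\ge t_0$ and all $N$.
\end{lem}

\begin{proof}
\emph{Step 1: a rough bound.} We have
\[\ln G_t=-\beta\Big(U_N+\frac{|\mathbf y|^2}2\Big)+\sum_i\big(\ln h_t(z_i)+\beta W*(m_t-m_\infty)(x_i)\big)+O(N),\]
with $|W*(m_t-m_\infty)|\le K\jz x$. Moreover $|\Phi_t|\le K(N+|\mathbf z|^2)$. By Proposition \ref{PropPoint}, there is $p_0>1$ such that
\begin{equation}\label{EqRough}
e^{p\Phi_t}Q_t\le e^{-c|\mathbf z|^2+KN}\qquad\text{for }1\le p\le p_0,\ t\ge t_0.
\end{equation}
So we can fix $K_1$ such that the complement of $\mathcal A=\{|\mathbf z|^2\le K_1N\}$ contributes at most $1$ to $Q_t(e^{p\Phi_t})$.

\emph{Step 2: there is $\theta<1$ such that, for all $\rho$ and $t\ge t_0$,}
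\begin{equation}\label{EqCoer}
\tfrac12\B(\rho-m_t,\rho-m_t)\le\theta\,\ent\rho{m_t}.
\end{equation}
The entropy inequality for $\rho^{\otimes N}$ and \eqref{EqRough} give, as $N\to\infty$,
\[\tfrac{p_0}2\B(\rho-m_t,\rho-m_t)\le\ent\rho{m_t}+K.\]
So if \eqref{EqCoer} fails, there are $t_n\to\infty$ and $\rho_n$ such that $H_n=\ent{\rho_n}{m_{t_n}}>0$ tends to a finite limit $H$, and $\xi_n=(\rho_n-m_{t_n})/\sqrt{H_n}$ satisfies $\liminf\B(\xi_n,\xi_n)\ge2$. For $\lambda>0$ and $\bar\psi=\psi-m_{t_n}(\psi)$, the entropy inequality for $\lambda\sqrt{H_n}\bar\psi$ gives
\begin{equation}\label{EqXi}
\xi_n(\psi)\le\frac1\lambda+\frac\lambda2m_{t_n}\Big(\bar\psi^2e^{\lambda\sqrt{H_n}|\bar\psi|}\Big).
\end{equation}
Taking $|\psi|\le\jz z1_{|z|\ge R}$, we see that the measures $\jz z\xi_n$ are bounded and tight. Along a subsequence they converge weakly to some $\jz z\xi$, and $\B(\xi,\xi)\ge2$. In particular $\xi\ne0$.

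If $H>0$, then $\rho=m_\infty+\sqrt H\xi$ is the limit of $\rho_n$, so $\ent\rho{m_\infty}\le H$. By \eqref{EqF}, $\F(\rho)\le\F(m_\infty)$, which contradicts the uniqueness of the minimiser. If $H=0$, \eqref{EqXi} gives $\xi(\psi)^2\le2\mathrm{Var}_{m_\infty}(\psi)$ for all bounded continuous $\psi$. Then $\xi=gm_\infty$ with $m_\infty(g^2)\le2$, so $q(g)\le0$, which contradicts non-degeneracy.

\emph{Step 3.} Drop the index $t$. By the variational formula for $\ln Q(1_{\mathcal A}e^{p\Phi})$, it suffices to find $\theta'<1$ such that $\nu(\Phi)\le\theta'\ent\nu Q+K$ for all $\nu$ carried by $\mathcal A$.

Let $(Z_i)$ have law $\nu$, let $\nu_i$ be the law of $Z_i$ given $Z_1,\dots,Z_{i-1}$, and let $H_i=\ent{\nu_i}m$. Thus $\sum_i\E H_i=\ent\nu Q$. For $M>0$, the indicator $\chi_i$ of $\{H_1+\dots+H_i\le MN\}$ is predictable. Set
\[s_i=\chi_i(\delta_{Z_i}-m),\qquad a_i=\chi_i(\nu_i-m),\qquad\Phi'=\frac1{2N}\B\Big(\sum_is_i,\sum_is_i\Big).\]
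On $\mathcal A$ we have $\sum_i\|s_i\|^2\le KN$ and $|\Phi|+|\Phi'|\le K_2N$, with $K_2$ independent of $M$. Also $\Phi=\Phi'$ unless $\sum_iH_i>MN$. Hence
\[\E\Phi\le\E\Phi'+\frac{K_2}M\ent\nu Q.\]

The $s_i-a_i$ are martingale increments, and $\E\|a_i\|^2\le\E\|s_i\|^2$. Expand $\Phi'$, and replace $s_j$ by $a_j$ in the terms $\E\B(s_i,s_j)$ with $i<j$. The diagonal terms contribute $O(1)$, so
\[\E\Phi'\le K+\frac N2\E\B(\rho-m,\rho-m)+\sum_j\E a_j(\psi_j),\]
where
\[\rho=m+\frac1N\sum_ia_i,\qquad\psi_j(z)=\frac1N\B\Big(\sum_{i<j}(s_i-a_i),\delta_z-m\Big).\]
By \eqref{EqCoer} and the convexity of the entropy, the second term is at most $\theta\ent\nu Q$.

By \eqref{EqPinsker}, $\sum_i\|a_i\|\le K\sum_i\chi_i\sqrt{H_i}\le K\sqrt MN$. So $|\psi_j(z)|\le K_M\jz z$ almost surely. For a fixed $z$, orthogonality of the increments gives $\E\psi_j(z)^2\le K\jz z^2/N$. Since $m(\psi_j)=0$, for $\varepsilon>0$,
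\[\E a_j(\psi_j)\le\varepsilon\E H_j+\varepsilon\E\ln m(e^{\psi_j/\varepsilon})\le\varepsilon\E H_j+\frac1{2\varepsilon}\int\E\psi_j(z)^2e^{K_M\jz z/\varepsilon}m(\dd z).\]
The last term is at most $K_{M,\varepsilon}/N$. Summing over $j$, we obtain the claim with $\theta'=\theta+\varepsilon+K_2/M$, for $\varepsilon$ small and $M$ large.
\end{proof}

\begin{prop}\label{PropGlobal}
For all $t$, $N$ and all measurable $\varphi\ge0$,
\[\ent{m_t^{(N)}}{Q_t}\le K,\qquad\ln m_t^{(N)}(e^{\varphi/K})\le1+\frac1K\ln Q_t(e^\varphi).\]
\end{prop}

\begin{proof}
We prove that, for every law $\nu$ with a bounded density with respect to $m_t^{(N)}$,
\begin{equation}\label{EqComp}
\ent\nu{Q_t}\le K(1+\mathcal J),\qquad\text{where }\mathcal J=\ent\nu{m_t^{(N)}}.
\end{equation}
The first claim is the case $\nu=m_t^{(N)}$. The second follows from the entropy inequality, with $\nu\propto e^{(\varphi\wedge n)/K}m_t^{(N)}$ and $n\to\infty$.

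Let $\mathbb P$ be the law of the path of \eqref{EqPart} on $[0,t]$. Let $\hat\nu$ be $\mathbb P$ tilted by $\dd\nu/\dd m_t^{(N)}$ at the final time, so that $\ent{\hat\nu}{\mathbb P}=\mathcal J$. Its time marginals are denoted by $\nu_s$, and we set $H_s=\ent{\nu_s}{Q_s}$.

\emph{Bounded times.} With $\mathbf D=(D_\tau(X_i))_{i\le N}$, the log-density of $\mathbb P$ on $[0,s]$ with respect to independent non-linear processes is
\[\Big(-\frac1\sigma\int_0^s\mathbf D\cdot\dd B-\frac1{2\sigma^2}\int_0^s|\mathbf D|^2\dd\tau\Big)+\frac1{\sigma^2}\int_0^s|\mathbf D|^2\dd\tau.\]
The exponential of the bracket is a $\mathbb P$-supermartingale, so the mean of the bracket under $\hat\nu$ is at most $\mathcal J$. Thus $H_s$ is locally bounded and, by \eqref{EqJW}, $H_s\le2\mathcal J+K\int_0^s(1+H_\tau)\dd\tau$. Therefore $H_s\le K(1+\mathcal J)$ for $s\le t_0\wedge t$.

\emph{Large times.} Let $L_N$ be the generator of \eqref{EqPart}. We have
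\[(\partial_s-L_N^\dagger)Q_s=-\sum_iD_s(x_i)\cdot\na_{y_i}Q_s,\qquad\na_{x_i}\Phi_s=-\beta D_s(x_i),\]
and $\partial_s\Phi_s=\beta N\int y\cdot D_s\dd m_s$. Since $\na_y\ln h_s=\na_y\ln m_s+\beta y$ and $\int D_s\cdot\na_ym_s=0$, we find
\[(\partial_s-L_N^\dagger)G_s=R_sG_s,\qquad R_s=-N\int D_s(x)\cdot\na_y\ln h_s(z)\,(\mu-m_s)(\dd z).\]
So $R_s=-N(\mu-m_s)^{\otimes2}(\varphi_s)$, with $\varphi_s(z,z')=\na_y\ln h_s(z)\cdot(\na W(x-x')-\na W(x))$. By Proposition \ref{PropPoint} and Lemma \ref{LemIID}(i), for $s\ge t_0$,
\begin{equation}\label{EqR}
\nu_s(|R_s|)\le Ke^{-cs}(1+H_s).
\end{equation}

Start the particle system at time $t_0$ from the finite measure $G_{t_0}$, and weight its path by $\exp(\int_{t_0}^sR_\tau\dd\tau)$. The marginal at time $s$ of this Feynman-Kac measure is at most $G_s$. Indeed, $G$ is a positive classical solution of the equation above. One applies the It\^o formula and the Fatou lemma along the diffusion generated by $L_N^\dagger-\gamma dN$, and then changes variables along the flow of \eqref{EqPart}, whose Jacobian is $e^{-\gamma dN(s-t_0)}$. The data processing inequality and the chain rule then give
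\[\ent{\nu_s}{G_s}\le\ent{\nu_{t_0}}{G_{t_0}}+\mathcal J-\int_{t_0}^s\nu_\tau(R_\tau)\dd\tau.\]
Here $\ent{\nu_s}{G_s}=H_s-\nu_s(\Phi_s)$. This is at most $K(1+H_s)$ by \eqref{EqJW}, and at least $(1-1/p)H_s-K$ by Lemma \ref{LemZ}. With \eqref{EqR},
\[H_s\le K(1+\mathcal J)+K\int_{t_0}^se^{-c\tau}H_\tau\dd\tau,\]
and the Gr\"onwall lemma gives \eqref{EqComp}.
\end{proof}

\section{Propagation of chaos}\label{SecChaos}

We first estimate the bias of one particle.

\begin{lem}\label{LemBias}
For all $t$ and $N$, $\|m_t^{(1,N)}-m_t\|\le K/N$.
\end{lem}

\begin{proof}
Since $m_t^{(1,N)}=\E\mu$, the measure $\nu_t=m_t^{(1,N)}-m_t$ solves the equation of Lemma \ref{LemLin} with $\nu_0=0$ and
\[r_t=\E\big[(\mu-m_t)D_t\big]+\nu_t\na W*(m_t-m_\infty)+(m_t-m_\infty)\na W*\nu_t.\]
Tested against a vector field bounded by $\jz z$, the first term is $\E(\mu-m_t)^{\otimes2}(\varphi)$ with $|\varphi|\le K\jz z\jz{z'}$. By Lemma \ref{LemIID}(i) and Proposition \ref{PropGlobal}, its norm is at most $K/N$. The other two terms have norm at most $Ke^{-ct}\|\nu_t\|$. Hence
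\[\|\nu_t\|\le\frac KN+Ke^{-ct}\int_0^t\frac{\|\nu_\tau\|}{\sqrt{t-\tau}}\dd\tau.\]
On a bounded interval we conclude by the singular Gr\"onwall lemma. For large $t$, the last term is at most $\frac12\sup_{\tau\le t}\|\nu_\tau\|$, and it can be absorbed.
\end{proof}

As observed by Lacker \cite{L}, the first $k$ particles only feel the force error through
\[\varepsilon_i(t,Z_1,\dots,Z_k)=\E\big[D_t(X_i)\,\big|\,Z_1,\dots,Z_k\big],\qquad i\le k,\]
where all particles are taken at time $t$. The next lemma replaces the iteration of the hierarchy.

\begin{lem}\label{LemDrift}
For all $t$ and $k\le N$, $\sum_{i\le k}\E|\varepsilon_i|^2\le Kk^2/N^2$.
\end{lem}

\begin{proof}
By exchangeability we have to prove that $\E|\varepsilon_1|^2\le Kk/N^2$. For $k>N/4$ this follows from \eqref{EqJW} and Proposition \ref{PropGlobal}, so assume $k\le N/4$.

Let $S=\{1,\dots,k\}$, and let $\mathcal T$ be the set of the last $n=\lceil N/2\rceil$ indices. The complement of $\mathcal T$ contains $\ell\ge N/(6k)$ disjoint blocks of size $k$. Use the chain rule, and then the superadditivity of the entropy relative to a product measure, conditionally on $Z_{\mathcal T}$. This gives
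\[\ent{m_t^{(N)}}{Q_t}\ge\ell\,\E\,\ent{\mathrm{Law}(Z_S|Z_{\mathcal T})}{m_t^{\otimes k}}\ge\ell\,I,\]
where $I$ is the mutual information of $Z_S$ and $Z_{\mathcal T}$. By Proposition \ref{PropGlobal} and the symmetry of the mutual information,
\begin{equation}\label{EqMI}
\E\,\ent{\mathrm{Law}(Z_{\mathcal T}|Z_S)}{\mathrm{Law}(Z_{\mathcal T})}=I\le K\frac kN.
\end{equation}

For $x\in\R^d$, let $\varphi_x(z')=\na W(x-x')-\na W*m_t(x)$ and $\xi_x=n^{-1/2}\sum_{j\in\mathcal T}\varphi_x(Z_j)$. We have $m_t(\varphi_x)=0$ and $|\varphi_x|\le K\jz\cdot$ uniformly in $x$. By Lemma \ref{LemIID}(ii) and Proposition \ref{PropGlobal}, $\E e^{c|\xi_x|^2}\le K$ uniformly in $x$. So \eqref{EqPinsker} gives, for almost every $z_S$ and for all $x$,
\[n\,\big|\E[\varphi_x(Z_N)|Z_S=z_S]-m_t^{(1,N)}(\varphi_x)\big|^2\le K\,\ent{\mathrm{Law}(Z_{\mathcal T}|Z_S=z_S)}{\mathrm{Law}(Z_{\mathcal T})}.\]
Choose $x=x_1$ and integrate. By \eqref{EqMI} and Lemma \ref{LemBias},
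\[\E\big|\E[\varphi_{X_1}(Z_N)|Z_S]\big|^2\le K\frac k{N^2}.\]
Finally,
\[\varepsilon_1=\frac1N\sum_{j\le k}\varphi_{X_1}(Z_j)+\frac{N-k}N\E[\varphi_{X_1}(Z_N)|Z_S].\]
The first term has second moment at most $Kk/N^2$, by Lemma \ref{LemIID}(ii) for $k$ variables and Proposition \ref{PropGlobal}.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Write $\nu_t=m_t^{(k,N)}$ and $H_t=\ent{\nu_t}{m_t^{\otimes k}}$. By the mimicking theorem \cite[Corollary 3.7]{BS}, $\nu_t$ is the law at time $t$ of a weak solution $\hat Z$ of $k$ copies of \eqref{EqLang}, with the additional forces $-\varepsilon_i(t,\hat Z_t)$. By the Girsanov theorem and Lemma \ref{LemDrift}, the relative entropy of the law of $(\hat Z_s,\hat Z_t)$ with respect to $\nu_s(\dd\mathbf z)P_{s,t}^{\otimes k}(\mathbf z,\dd\mathbf z')$ is at most
\[\mathcal J_{s,t}=\frac1{2\sigma^2}\int_s^t\sum_{i\le k}\E|\varepsilon_i|^2\dd\tau\le K(t-s)\frac{k^2}{N^2}.\]
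In particular $H_t\le Ktk^2/N^2$.

Now let $s\ge t_0$, $t=s+T$ and $P=P_{s,t}^{\otimes k}$. For a bounded $\varphi$ with $m_t^{\otimes k}(e^\varphi)=1$, two uses of the entropy inequality give
\[\frac12\nu_t(\varphi)\le\mathcal J_{s,t}+\nu_s\big(\ln Pe^{\varphi/2}\big)\le\mathcal J_{s,t}+\frac14H_s+\frac14\ln m_s^{\otimes k}\big((Pe^{\varphi/2})^4\big).\]
The last term is non-positive by Lemma \ref{LemHyper}. Taking the supremum over $\varphi$, we get $H_{s+T}\le\frac12H_s+Kk^2/N^2$. This proves the entropy bound for all times.

For $t\ge t_0$, Lemma \ref{LemLSI}, tensorization and the Otto-Villani theorem \cite{OV} give $\W_2^2(\nu_t,m_t^{\otimes k})\le KH_t$. For $t\le t_0$, couple $\hat Z$ with the solution without the forces $\varepsilon_i$, using the same noise and initial condition. The Gr\"onwall lemma gives $\W_2^2(\nu_t,m_t^{\otimes k})\le K\mathcal J_{0,t_0}$.
\end{proof}

\section{Necessity of the conditions}\label{SecNec}

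For an equilibrium $m$, set $\Phi=\frac N2\B(\mu-m,\mu-m)$ and $\mathcal Z_N=m^{\otimes N}(e^\Phi)$, so that $m_\infty^{(N)}=e^\Phi m^{\otimes N}/\mathcal Z_N$. The kernel $b(z,z')=\B(\delta_z-m,\delta_{z'}-m)$ is bounded by $K\jz z\jz{z'}$. For an exchangeable law $\nu$ with marginals $\nu^{(1)}$ and $\nu^{(2)}$,
\begin{equation}\label{EqPhi}
\nu(\Phi)=\frac{N-1}2\nu^{(2)}(b)+\frac12\int b(z,z)\nu^{(1)}(\dd z).
\end{equation}
With \eqref{EqF}, this gives
\begin{equation}\label{EqRho}
\ent{\rho^{\otimes N}}{m_\infty^{(N)}}\le N\big(\F(\rho)-\F(m)\big)+\ln\mathcal Z_N+K\rho(\jz z^2).
\end{equation}

\begin{proof}[Proof of (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a)]
For a fixed $N$, $m_t^{(N)}\to m_\infty^{(N)}$ by Lemma \ref{LemLang}(iii) in dimension $dN$. Let $m$ be a limit point of the tight family $(m_t)$ as $t\to\infty$. By lower semi-continuity, (c) or (d) holds with $m_\infty^{(N)}$ and $m$ in place of $m_t^{(N)}$ and $m_t$. In both cases $m=\lim_Nm_\infty^{(1,N)}$. So the limit point is unique, $m_t\to m$, and $m$ is an equilibrium by Lemma \ref{LemMom}.

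Next, $m_\infty^{(N)}(\Phi)\le K$. Under (c) this follows from Lemma \ref{LemIID}(i). Under (d), use \eqref{EqPhi}. As $\ln m^{\otimes2}(e^{\lambda b})\le K\lambda^2$ for small $\lambda$, the entropy inequality with $\lambda=c/N$ gives $m_\infty^{(2,N)}(b)\le K/N$, and it also bounds the diagonal term. Moreover $\ln\mathcal Z_N\ge m^{\otimes N}(\Phi)\ge-K$. Since $m_\infty^{(N)}(\Phi)-\ln\mathcal Z_N$ is a relative entropy, hence non-negative, we get
\[\ent{m_\infty^{(N)}}{m^{\otimes N}}\le K,\qquad\ln\mathcal Z_N\le K.\]

Let $\rho\ne m$ satisfy $\rho(\jz z^2)\le M$. Choose $|\psi|\le1$ with $(\rho-m)(\psi)=\delta:=\|\rho-m\|_1$. For $\Lambda\ge8$, take $N=\lceil\Lambda/\delta^2\rceil$ and $E=\{|\mu(\psi)-\rho(\psi)|<\delta/2\}$. By the Chebyshev inequality, $\rho^{\otimes N}(E)\ge\frac12$ and $m^{\otimes N}(E)\le4/\Lambda$. We use twice the bound $\ent\nu\pi\ge-\nu(E)\ln\pi(E)-\ln2$. It gives first $m_\infty^{(N)}(E)\le K/\ln(\Lambda/4)$, and then
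\[\ent{\rho^{\otimes N}}{m_\infty^{(N)}}\ge\tfrac12\ln\ln(\Lambda/4)-K.\]
If $\Lambda$ is large in terms of $M$ only, \eqref{EqRho} therefore forces $N(\F(\rho)-\F(m))\ge1$. Hence
\[\|\rho-m\|_1^2\le(\Lambda+4)\big(\F(\rho)-\F(m)\big),\]
and $m$ is the only minimiser. Taking $\rho=(1+sg)m$, with $g$ bounded and centred, and letting $s\to0$, we get $q(g)\ge c\,m(|g|)^2$. This extends by density to $L^2_0(m)$, so $m$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
First, $\F$ has a minimiser. Indeed $\F(\rho)\ge c\rho(|z|^2)-K$, and, up to a constant, $\F(\rho)=\ent\rho\pi-\frac12\B(\rho-\delta_0,\rho-\delta_0)$ with $\pi\propto e^{-\beta(V+W+|y|^2/2)}$. This is lower semi-continuous on sets of bounded second moment. Any minimiser $\rho$ is an equilibrium, since with $\hat\rho\propto e^{-\beta(V+W*\rho+|y|^2/2)}$,
\[\F(\rho+s(\hat\rho-\rho))-\F(\rho)\le-s\ent\rho{\hat\rho}+O(s^2).\]

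If (b) holds for every $m_0$, apply Theorem \ref{Thm} with any equilibrium as the initial law. That equilibrium is then non-degenerate and is the only minimiser, so there is only one.

Conversely, if the equilibrium is unique, it is the only minimiser, and it remains to see that it attracts $m_t$. This is the usual LaSalle argument. For $t\ge1$,
\[\partial_t\F(m_t)=-\frac{\sigma^2}2\int|\na_y\ln m_t+\beta y|^2\dd m_t,\]
the bounds of Lemma \ref{LemMom} justifying the computation by truncation. The right-hand side is thus integrable on $[1,\infty)$. Given $t_n\to\infty$, the curves $(m_{t_n+t})_{t\in[0,1]}$ are tight and equicontinuous for $\W_1$. Any limit $\bar m_t$ is a weak solution of \eqref{EqVFP} with $\na_y\bar m_t+\beta y\bar m_t=0$, that is $\bar m_t=\rho_t(x)e^{-\beta|y|^2/2}$. Then \eqref{EqVFP} reads
\[\partial_t\rho_t+y\cdot\big(\na\rho_t+\beta\rho_t\na(V+W*\bar m_t)\big)=0.\]
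Both terms vanish, so $\bar m_0$ is the equilibrium.

Finally, assume a uniform log-Sobolev inequality, and let $m$ be an equilibrium. Then
\[\ent{m^{\otimes N}}{m_\infty^{(N)}}\le Km^{\otimes N}(|\na\Phi|^2)\le K,\]
so $\ln\mathcal Z_N\le K$. By \cite{OV}, the triangle inequality and \eqref{EqRho},
\[N\W_2^2(\rho,m)\le KN\big(\F(\rho)-\F(m)\big)+K\rho(\jz z^2).\]
Letting $N\to\infty$ shows that $m$ is the only minimiser, hence the only equilibrium. Expanding as above gives $q(g)\ge c\,m(g\psi)^2$ for all $1$-Lipschitz $\psi$, so $m$ is non-degenerate.
\end{proof}

\textbf{Remarks:} take $d=1$ and $V=W=x^2/2$.

\emph{The rate is optimal}, as in the Gaussian example of \cite{L}. The covariance of the positions is $(2\beta)^{-1}I_k$ under $m_\infty^{\otimes k}$, and $(2\beta)^{-1}(I_k+N^{-1}\mathbf 1\mathbf 1^T)$ under $m_\infty^{(k,N)}$. As $t\to\infty$, the two terms in (b) are therefore asymptotically at least
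\[\frac12\Big(\frac kN-\ln\Big(1+\frac kN\Big)\Big)\qquad\text{and}\qquad\frac1{2\beta}\Big(\sqrt{1+\frac kN}-1\Big)^2,\]
and both are of order $k^2/N^2$.

\emph{A tail condition is needed.} Let $m_0\propto(1+|z|^2)^{-1-a/2}$ with $a>2$, which satisfies the assumptions of \cite{M}. The system is linear, so
\[Z_i(t)=M_tZ_i(0)+\frac{M_t'}N\sum_jZ_j(0)+\text{a Gaussian term},\]
for some matrices $M_t,M_t'$, and we fix $t$ with $M_t'\ne0$. Fix $k\ge2$, and let $E=\{\min_{i\le k}|z_i|\ge r\}$ with $r$ large. Then $m_t^{\otimes k}(E)\le Kr^{-ak}$. On the other hand, L\'evy's inequality for the symmetric sum $\sum_{j>k}M_t'Z_j(0)$, which is independent of the other terms, gives $m_t^{(k,N)}(E)\ge cN(Nr)^{-a}$. Choose $r^{a(k-1)}=K'N^{a-1}$ with $K'$ large. Since the entropy dominates the squared Hellinger distance, for large $N$,
\[\ent{m_t^{(k,N)}}{m_t^{\otimes k}}\ge cN^{-(a-1)k/(k-1)}.\]
The exponent is arbitrarily close to $-1$ when $a$ is close to $2$ and $k$ is large. So, under a second moment condition alone, no bound $K_kN^{-1-\varepsilon}$ with $\varepsilon>0$ holds for all $k$.

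\end{document}
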